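\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\Nd}{\mathbb N^\dagger}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\AMH}{\mathsf{AM}_{\mathrm{Hd}}}
\newcommand{\asto}{\xrightarrow{\approx}}

\begin{document}

\title{The topology on $E$-theory via path components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carri\'on and Schafhauser used shape theory to construct a second countable topology on $E(A,B)$ in which convergence is described by Pimsner's condition. We give a short proof of their theorem from the definition of an asymptotic morphism. Such a morphism is a path that eventually stays in each of a sequence of open sets of approximate homomorphisms, and the topology records the path components in which it stays. As applications, we obtain short proofs that $EL(\,\cdot\,,B)$ is continuous and that the Hausdorffized asymptotic category is equivalent to the shape category.
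\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

For separable $C^*$-algebras $A$ and $B$, let $[[A,B]]$ be the set of homotopy classes of asymptotic morphisms from $A$ to $B$. Suspending and stabilizing both variables gives the Connes--Higson group $E(A,B)=[[SA\otimes\mathcal K,SB\otimes\mathcal K]]$, which agrees with $KK(A,B)$ for nuclear $A$ \cite{CH90}. The Kasparov groups carry a natural topology, which goes back to Brown, Salinas, and Schochet and was treated in general by Pimsner and by Dadarlat \cite{Dad05}. Its convergent sequences are characterized by \emph{Pimsner's condition}: they are the ones that come from a single class with coefficients in $C(\Nd,B)$, where $\Nd=\mathbb N\cup\{\infty\}$ is the one-point compactification of $\mathbb N$.

The purpose of this paper is to give an elementary proof of the corresponding theorem in $E$-theory, due to Carri\'on and Schafhauser. We write $y(n)$ for the image of a class $y$ under evaluation at $n\in\Nd$.

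\begin{introtheorem}[{\cite[Theorem~A]{CS24}}]\label{thm:main}
Let $A$ and $B$ be separable $C^*$-algebras. Exactly one second countable topology on $E(A,B)$ has the following property: a sequence $(x_n)_{n=1}^\infty$ converges to $x_\infty$ if and only if some $y\in E(A,C(\Nd,B))$ satisfies $y(n)=x_n$ for every $n\in\Nd$.
\end{introtheorem}

As in \cite{CS24}, the result is proved for $[[A,B]]$ itself, and $B$ may be non-separable if one asks only for first countability (Theorem~\ref{thm:pimsner}).

We know of two earlier proofs, and both rest on the shape theory of \cite{Bla85}. The original one resolves $A$ by a system of semiprojective maps, represents asymptotic morphisms as homotopy limits by a theorem of Dadarlat \cite{Dad94}, and establishes a relative form of Blackadar's lifting theorem for close homomorphisms \cite[Theorem~1.7]{CS24}. Bunke and D\"unzinger \cite{BD24} use shape theory to show that the $\infty$-category of (equivariant) $E$-theory is compactly assembled, and they derive the topology from that structure. Shape systems also underlie the later work \cite{Car26, Bun26}. The proof below uses none of this theory, and it does not use the composition of asymptotic morphisms. Its only input is the description of an asymptotic morphism as a $^*$-homomorphism into $C_b(\mathbb R_+,B)/C_0(\mathbb R_+,B)$. It is complete at the end of Section~\ref{sec:conv}.

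The rest of the paper shows that the same construction yields the other two principal results of \cite{CS24}. Let $EL(A,B)$ and $KL(A,B)$ be the quotients of $E(A,B)$ and $KK(A,B)$ by the closure of $\{0\}$.

\begin{introtheorem}[{\cite[Theorem~B]{CS24}}]\label{thm:EL}
Let $A$ be the limit of an inductive sequence of separable $C^*$-algebras $A_n$, and let $B$ be separable. Restriction gives an isomorphism $EL(A,B)\cong\varprojlim EL(A_n,B)$. When all the $A_n$ are nuclear, it also gives an isomorphism $KL(A,B)\cong\varprojlim KL(A_n,B)$.
\end{introtheorem}

Semiprojectivity enters only in the next result, whose statement involves it. The two categories are defined in Sections~\ref{sec:quotient} and~\ref{sec:shape}.

\begin{introtheorem}[{\cite[Theorem~C]{CS24}}]\label{thm:shape}
Passing to inductive limits defines an equivalence from the shape category $\sh$ to the Hausdorffized asymptotic category $\AMH$.
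\end{introtheorem}

We close the introduction by describing the method and its sources. The functions from a countable dense subalgebra of $A$ to $B$ form a locally convex space. Requiring more and more of the identities of a $^*$-homomorphism to hold with smaller and smaller errors defines open sets $U_0\supseteq U_1\supseteq\cdots$ in this space. An asymptotic morphism is a path that eventually stays in each $U_k$, so it selects a path component of each $U_k$. Two classes are close when they select the same component for a large $k$. To join nearby $^*$-homomorphisms by a homotopy one needs semiprojectivity and a lifting theorem, whereas a point of $U_k$ is joined to all nearby points by line segments. This accounts for the brevity of the proof.

The closest precedent is the work of Willett and Yu \cite{WY26}, who describe $KL(A,B)$ as an inverse limit of groups built from homotopy classes of projections that almost commute with a representation of $A$. Inverse limits built from approximate representations are compared with $KL$ and $EL$, under additional hypotheses, by Willett \cite{Wil26} and Bunke \cite{Bun26}. Softening relations is also how Blackadar constructs shape systems \cite{Bla85}. In topology, studying a space through its neighborhoods in a convex set, and through paths approaching it, goes back to Borsuk \cite{Bor68} and Quigley \cite{Qui73}. Finally, the device of switching from one representative to another at later and later times is taken from the proof of \cite[Theorem~2.12]{CS24}, where it is applied to diagrams over a shape system.

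\section{Asymptotic morphisms and approximate homomorphisms}\label{sec:prelim}

This section fixes notation and translates asymptotic morphisms into paths. Throughout the paper, $A$ and $B$ are $C^*$-algebras and $A$ is separable.

\subsection{Asymptotic morphisms}

An \emph{asymptotic morphism} $\phi\colon A\asto B$ is a family of $^*$-preserving linear maps $\phi_t\colon A\to B$, $t\in\mathbb R_+=[0,\infty)$, such that for all $a,b\in A$, the element $\phi_t(a)$ depends continuously on $t$ and $\|\phi_t(ab)-\phi_t(a)\phi_t(b)\|\to0$ as $t\to\infty$. One always has $\limsup_t\|\phi_t(a)\|\le\|a\|$ \cite[Proposition~25.1.3]{Bla98}, so $\phi$ determines a $^*$-homomorphism
\[
\phi_\as\colon A\to B_\as=C_b(\mathbb R_+,B)/C_0(\mathbb R_+,B).
\]
Every $^*$-homomorphism $A\to B_\as$ arises in this way, as one sees by choosing a $^*$-preserving linear lift.

A \emph{homotopy} from $\phi$ to $\psi$ is an asymptotic morphism $\theta\colon A\asto C([0,1],B)$ with $\ev_0\circ\theta=\phi$ and $\ev_1\circ\theta=\psi$. The homotopy class of $\phi$ is denoted by $[[\phi]]$. If $\phi_\as=\psi_\as$, then linear interpolation is a homotopy from $\phi$ to $\psi$. Thus prescribing the endpoints only in $B_\as$, as in \cite{CS24}, gives the same set $[[A,B]]$.

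\subsection{Approximate homomorphisms and rays}\label{sec:rays}

Fix a countable $^*$-algebra $R$ over $\mathbb Q(i)$ and a $^*$-homomorphism $q\colon R\to A$ with dense range. The reader may take $q$ to be the inclusion of a countable dense subalgebra; other choices are used only in Section~\ref{sec:limits}. Let $B^R$ be the locally convex space of all functions $R\to B$, with the topology of pointwise norm convergence.

\begin{definition}
For $f\in B^R$ and $r,s\in R$, let $d_{r,s}(f)$ be the largest of the numbers
\begin{gather*}
\|f(r+s)-f(r)-f(s)\|,\qquad \|f(rs)-f(r)f(s)\|,\\
\|f(ir)-if(r)\|,\qquad \|f(r^*)-f(r)^*\|,\qquad \|f(r)\|-\|q(r)\|.
\end{gather*}
For a finite set $\mathcal F\subseteq R$ and $\epsilon>0$, define the open set
\[
U_q(\mathcal F,\epsilon)=\{f\in B^R: d_{r,s}(f)<\epsilon\text{ for all }r,s\in\mathcal F\}.
\]
Fix finite sets $\emptyset=\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ with union $R$, and put $U_k=U_k(B)=U_q(\mathcal F_k,2^{-k})$, so that $B^R=U_0\supseteq U_1\supseteq\cdots$. A \emph{ray} in $B^R$ is a continuous path $(f_t)_{t\ge0}$ that, for each $k$, lies in $U_k$ for all large $t$.
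\end{definition}

If $Z$ is a compact Hausdorff space and $f\in C(Z,B)^R$, then $d_{r,s}(f)$ is the maximum of $d_{r,s}(\ev_z\circ f)$ over $z\in Z$. Hence
\begin{equation}\label{eq:pointwise}
f\in U_k(C(Z,B))\iff \ev_z\circ f\in U_k(B)\text{ for all }z\in Z.
\end{equation}

Each asymptotic morphism $\phi\colon A\asto B$ has a ray $\phi\circ q=(\phi_t\circ q)_{t\ge0}$. The second part of the next lemma is the converse.

\begin{lemma}\label{lem:ray}\leavevmode
\begin{enumerate}
\item If $D$ is a $C^*$-algebra and $g\in D^R$ satisfies $d_{r,s}(g)=0$ for all $r,s\in R$, then $g=\sigma\circ q$ for a $^*$-homomorphism $\sigma\colon A\to D$.
\item If $f$ is a ray in $B^R$, then there is an asymptotic morphism $\phi\colon A\asto B$ with $\|\phi_t(q(r))-f_t(r)\|\to0$ for all $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $g$ is additive and $\|g(r)\|\le\|q(r)\|$, it descends to an additive contraction on $q(R)$. The continuous extension $\sigma$ to $A$ is additive, hence real-linear, and it preserves products, adjoints, and multiplication by $i$.

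(2) We have $d_{r,s}(f_t)\to0$ for all $r,s\in R$. In particular $t\mapsto f_t(r)$ is bounded, so it defines an element $g(r)\in B_\as$, and $d_{r,s}(g)=0$. Apply (1) and choose $\phi$ with $\phi_\as=\sigma$.
\end{proof}

\section{The topology on $[[A,B]]$}\label{sec:top}

We define the topology in Section~\ref{sec:def} and prove Theorem~\ref{thm:main} in Section~\ref{sec:conv}. Section~\ref{sec:comp} is needed only for Theorem~\ref{thm:shape}.

\subsection{Definition by path components}\label{sec:def}

For an open set $U\subseteq B^R$, let $\pi_0(U)$ be the discrete space of path components of $U$. Every point of $U$ has a convex neighborhood in $U$, so these components are open. For a ray $f$, let
\[
c_k(f)\in\pi_0(U_k)
\]
be the component that contains $f_t$ for all large $t$.

\begin{lemma}\label{lem:loc-const}
If $Z$ is a compact Hausdorff space and $f$ is a ray in $C(Z,B)^R$, then $z\mapsto c_k(\ev_z\circ f)$ is locally constant on $Z$ for each $k$.
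\end{lemma}

\begin{proof}
By \eqref{eq:pointwise}, there is a $T$ such that $\ev_z\circ f_t\in U_k$ for all $t\ge T$ and all $z\in Z$. Thus $c_k(\ev_z\circ f)$ is the component of the point $\ev_z\circ f_T$. This point depends continuously on $z$, and components are open.
\end{proof}

Taking $Z=[0,1]$ shows that $c_k([[\phi]])=c_k(\phi\circ q)$ is a well-defined map $[[A,B]]\to\pi_0(U_k)$.

\begin{definition}
The topology on $[[A,B]]$ is the one generated by the fibers of the maps $c_k$, $k\ge0$.
\end{definition}

\subsection{Countability and convergence}\label{sec:conv}

For $y\in[[A,C(\Nd,B)]]$ represented by $\theta$, we have $y(n)=[[\ev_n\circ\theta]]$.

\begin{theorem}\label{thm:pimsner}
The space $[[A,B]]$ is first countable, and it is second countable if $B$ is separable. A sequence $(x_n)_{n=1}^\infty$ converges to $x_\infty$ in $[[A,B]]$ if and only if some $y\in[[A,C(\Nd,B)]]$ satisfies $y(n)=x_n$ for every $n\in\Nd$.
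\end{theorem}

\begin{proof}
Since $c_{k+1}$ determines $c_k$, the fibers of $c_0,c_1,\dots$ through a point form a neighborhood basis at that point. So $[[A,B]]$ is first countable, and $x_n\to x_\infty$ if and only if
\begin{equation}\label{eq:conv}
\text{for each $k$, we have $c_k(x_n)=c_k(x_\infty)$ for all large $n$.}
\end{equation}
If $B$ is separable, then so is $B^R$. The components of $U_k$ are disjoint open sets, so there are countably many of them, and $[[A,B]]$ is second countable.

If $y$ exists, then \eqref{eq:conv} is Lemma~\ref{lem:loc-const} with $Z=\Nd$.

Conversely, assume \eqref{eq:conv}. For $n\in\Nd$, choose a representative $\phi^n$ of $x_n$ and let $f^n=\phi^n\circ q$ be its ray. For $n\in\mathbb N$, let $k_n$ be the largest $k\le n$ with $c_k(x_n)=c_k(x_\infty)$. It exists because $U_0$ is path connected, and $k_n\to\infty$ by \eqref{eq:conv}. Choose $t_n\ge n$ such that, from time $t_n$ on, $f^n$ and $f^\infty$ lie in one and the same path component of $U_{k_n}$. Let $h^n$ be a ray that
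\begin{itemize}
\item agrees with $f^\infty$ on $[0,t_n]$,
\item runs inside $U_{k_n}$ from $f^\infty_{t_n}$ to $f^n_{t_n+1}$ on $[t_n,t_n+1]$, and
\item agrees with $f^n$ on $[t_n+1,\infty)$.
\end{itemize}
Put $h^\infty=f^\infty$. On any bounded time interval, all but finitely many $h^n$ agree with $h^\infty$. Therefore $h_t(r)(n)=h^n_t(r)$ defines a continuous path $h$ in $C(\Nd,B)^R$.

We claim that $h$ is a ray. Fix $k$. Choose $T$ such that for $t\ge T$, the set $U_k$ contains $h^\infty_t$ and also contains $h^n_t$ for each of the finitely many $n$ with $k_n<k$. For every other $n$, the point $h^n_t$ either equals $h^\infty_t$ or lies in $U_{k_n}\subseteq U_k$. So $h^n_t\in U_k$ for all $t\ge T$ and all $n\in\Nd$, and the claim follows from \eqref{eq:pointwise}.

Let $\theta\colon A\asto C(\Nd,B)$ be obtained from $h$ by Lemma~\ref{lem:ray}(2). For each $n\in\Nd$, the rays $h^n$ and $f^n$ eventually agree. Hence the $^*$-homomorphisms $(\ev_n\circ\theta)_\as$ and $\phi^n_\as$ agree on $q(R)$, and so on $A$. Thus $y=[[\theta]]$ satisfies $y(n)=x_n$.
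\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pimsner} to $SA\otimes\mathcal K$ and $SB\otimes\mathcal K$, using the canonical isomorphism $SC(\Nd,B)\otimes\mathcal K\cong C(\Nd,SB\otimes\mathcal K)$, which respects evaluations. Uniqueness holds because the closed sets of a first countable space are its sequentially closed sets.
\end{proof}

\begin{remark}\label{rem:choices}
For the same reason, the topology on $[[A,B]]$ does not depend on $R$, $q$, or the sets $\mathcal F_k$, and it is the topology of \cite[Theorems~2.10 and~2.12]{CS24}. Theorem~\ref{thm:pimsner} also shows that precomposition with a $^*$-homomorphism between separable $C^*$-algebras is continuous.
\end{remark}

\subsection{The composition product}\label{sec:comp}

Separable $C^*$-algebras and the sets $[[A,B]]$ form a category whose composition extends composition with $^*$-homomorphisms; see \cite{CH90} or \cite[Section~25.3]{Bla98}. The following deduction from Pimsner's condition is essentially that of \cite[Theorem~2.15]{CS24}.

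\begin{corollary}\label{cor:comp}
For separable $A$, $B$, and $D$, composition is a continuous map $[[A,B]]\times[[B,D]]\to[[A,D]]$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pimsner}, it suffices to find, for given $x\in[[A,C(\Nd,B)]]$ and $y=[[\psi]]\in[[B,C(\Nd,D)]]$, a class $z\in[[A,C(\Nd,D)]]$ with $z(n)=y(n)\circ x(n)$ for all $n\in\Nd$. The algebra $C(\Nd)$ acts on $C(\Nd,D)_\as$ by central multipliers, so $g\otimes b\mapsto g\,\psi_\as(b)$ defines a $^*$-homomorphism $C(\Nd,B)\to C(\Nd,D)_\as$. Checking on elementary tensors shows that its class $\bar y$ satisfies $[[\ev_n]]\circ\bar y=y(n)\circ[[\ev_n]]$. Take $z=\bar y\circ x$.
\end{proof}

\section{The Hausdorff quotient}\label{sec:Hd}

We identify the Hausdorff quotient of $[[A,B]]$ with an inverse limit of sets of path components. Its continuity in $A$ then amounts to an interchange of limits.

\subsection{An inverse limit description}\label{sec:quotient}

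Let $[[A,B]]_\Hd$ be the quotient space of $[[A,B]]$ in which points with the same neighborhoods are identified. By Corollary~\ref{cor:comp}, composition descends to these quotients. The resulting category of separable $C^*$-algebras is the \emph{Hausdorffized asymptotic category} $\AMH$.

\begin{theorem}\label{thm:quotient}
The maps $c_k$ induce a homeomorphism
\[
[[A,B]]_\Hd\cong\varprojlim_k\pi_0(U_k)=\varprojlim_{\mathcal F,\epsilon}\pi_0\big(U_q(\mathcal F,\epsilon)\big).
\]
Consequently $[[A,B]]_\Hd$ is completely metrizable and totally disconnected, and it is Polish when $B$ is separable.
\end{theorem}

\begin{proof}
The two limits agree by cofinality. By definition, the topology of $[[A,B]]$ is pulled back from the Hausdorff space $\varprojlim_k\pi_0(U_k)$ along $(c_k)_k$, so we only have to show that this map is onto. Let $W_0\supseteq W_1\supseteq\cdots$ with $W_k\in\pi_0(U_k)$. Choose $f_k\in W_k$, and join $f_k$ to $f_{k+1}$ inside $W_k$ during the interval $[k,k+1]$. This gives a ray $f$ with $c_k(f)=W_k$ for all $k$. Take $\phi$ as in Lemma~\ref{lem:ray}(2). For each $r$, the function $t\mapsto f_t(r)$ is bounded and $\phi_t(q(r))-f_t(r)\to0$, so linear interpolation between $f$ and $\phi\circ q$ is a ray in $C([0,1],B)^R$. By Lemma~\ref{lem:loc-const}, $c_k([[\phi]])=W_k$ for all $k$.
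\end{proof}

\subsection{Inductive limits}\label{sec:limits}

For an inductive sequence with connecting maps $\alpha_n\colon A_n\to A_{n+1}$ and limit $A$, the canonical maps are denoted by $\alpha_{n,m}\colon A_m\to A_n$ and $\alpha_{\infty,m}\colon A_m\to A$.

\begin{theorem}\label{thm:limits}
If $A=\varinjlim(A_n,\alpha_n)$ with each $A_n$ separable, then precomposition with the maps $\alpha_{\infty,n}$ is a homeomorphism
\[
[[A,B]]_\Hd\longrightarrow\varprojlim_n\,[[A_n,B]]_\Hd.
\]
\end{theorem}

\begin{proof}
Choose countable dense sets $G_m\subseteq A_m$. Let $R_n$ be the free non-unital $^*$-algebra over $\mathbb Q(i)$ on $G_1\sqcup\dots\sqcup G_n$, and let $R=\bigcup_nR_n$. Define $q_n\colon R_n\to A_n$ and $q\colon R\to A$ by sending a generator $a\in G_m$ to $\alpha_{n,m}(a)$ and $\alpha_{\infty,m}(a)$, respectively. These maps have dense range, so by Remark~\ref{rem:choices} we may use them in Theorem~\ref{thm:quotient}. They satisfy
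\begin{equation}\label{eq:compatible}
q_{n+1}|_{R_n}=\alpha_n\circ q_n\qquad\text{and}\qquad q|_{R_n}=\alpha_{\infty,n}\circ q_n.
\end{equation}
In particular, $\|q_n(r)\|$ decreases to $\|q(r)\|$ for each $r\in R$.

For a finite set $\mathcal F\subseteq R_n$ and $\epsilon>0$, put
\[
V_n(\mathcal F,\epsilon)=U_{q_n}(\mathcal F,\epsilon)\times B^{R\setminus R_n}\subseteq B^R.
\]
The second factor is convex, so restriction to $R_n$ identifies $\pi_0(V_n(\mathcal F,\epsilon))$ with $\pi_0(U_{q_n}(\mathcal F,\epsilon))$. The inequalities defining $V_n(\mathcal F,\epsilon)$ are those defining $U_q(\mathcal F,\epsilon)$, with $\|q_n(r)\|$ in place of $\|q(r)\|$. Hence $V_n(\mathcal F,\epsilon)$ decreases with $n$, and
\[
V_m(\mathcal F,\epsilon/2)\subseteq U_q(\mathcal F,\epsilon)\subseteq V_n(\mathcal F,\epsilon)
\]
for all large $m$. The two directed families of open sets are therefore cofinal in each other, which gives homeomorphisms
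\[
\varprojlim_{\mathcal F,\epsilon}\pi_0\big(U_q(\mathcal F,\epsilon)\big)
\cong\varprojlim_{n,\mathcal F,\epsilon}\pi_0\big(V_n(\mathcal F,\epsilon)\big)
\cong\varprojlim_n\,\varprojlim_{\mathcal F\subseteq R_n,\,\epsilon}\pi_0\big(U_{q_n}(\mathcal F,\epsilon)\big).
\]
Both the composite and the connecting maps in $n$ are induced by restricting functions to $R_n$. By \eqref{eq:compatible}, Theorem~\ref{thm:quotient} identifies them with precomposition by $\alpha_{\infty,n}$ and by $\alpha_n$, respectively.
\end{proof}

\section{Applications}\label{sec:applications}

We now deduce Theorems~\ref{thm:shape} and~\ref{thm:EL} from Theorem~\ref{thm:limits}. In this section $B$ is also separable.

\subsection{The shape category}\label{sec:shape}

A $^*$-homomorphism $\alpha\colon A_0\to A$ of separable $C^*$-algebras is \emph{semiprojective} if, for every inductive sequence $(D_N)$ with surjective connecting maps and every $^*$-homomorphism $\sigma\colon A\to\varinjlim D_N$, the map $\sigma\circ\alpha$ lifts to a $^*$-homomorphism into some $D_N$. A \emph{shape system} is an inductive sequence of separable $C^*$-algebras with semiprojective connecting maps. Write $[A,B]$ for the set of homotopy classes of $^*$-homomorphisms. The \emph{shape category} $\sh$ consists of the shape systems, regarded as ind-objects of the homotopy category. Thus the morphisms from $(A_n)$ to $(B_m)$ form the set $\varprojlim_n\varinjlim_m[A_n,B_m]$.

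We use the following classical facts. The first is \cite[Theorem~4.3]{Bla85}. The other two come from \cite{EK86} and \cite[Section~3]{Bla85}, and are stated in this form in \cite[Theorem~2.3]{Thi19}.

\begin{theorem}[Blackadar, Effros--Kaminker]\label{thm:classical}\leavevmode
\begin{enumerate}
\item Every separable $C^*$-algebra is the limit of a shape system.
\end{enumerate}
Now let $\alpha\colon A_0\to A$ be semiprojective and let $B=\varinjlim B_m$, with each $B_m$ separable.
\begin{enumerate}\setcounter{enumi}{1}
\item For each $^*$-homomorphism $\phi\colon A\to B$, the class of $\phi\circ\alpha$ lies in the image of $\varinjlim_m[A_0,B_m]\to[A_0,B]$.
\item If $^*$-homomorphisms $\phi,\psi\colon A\to B_m$ become homotopic in $B$, then $\phi\circ\alpha$ and $\psi\circ\alpha$ become homotopic in $B_l$ for some $l\ge m$.
\end{enumerate}
\end{theorem}

The two parts of the next lemma are \cite[Lemmas~2.2 and~3.4]{CS24}. We repeat the standard proof of the first. For the second, the paths supplied by our definition of the topology replace the lifting theorem used there.

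\begin{lemma}\label{lem:semiproj}
Let $\alpha\colon A_0\to A$ be semiprojective.
\begin{enumerate}
\item For each $\phi\colon A\asto B$, the class $[[\phi\circ\alpha]]$ contains a $^*$-homomorphism.
\item If $^*$-homomorphisms $\phi,\psi\colon A\to B$ agree in $[[A,B]]_\Hd$, then $\phi\circ\alpha$ and $\psi\circ\alpha$ agree in $[A_0,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $B_\as=\varinjlim_NC_b([N,\infty),B)$, the map $\phi_\as\circ\alpha$ lifts to a continuous path $(\rho_t)_{t\ge N}$ of $^*$-homomorphisms $A_0\to B$. The maps $\rho_{\max(N,st)}$, for $s\in[0,1]$ and $t\ge0$, form a homotopy from $\rho_N$ to a representative of $[[\phi\circ\alpha]]$.

(2) For each $k$, there is a path in $U_k$ from $\phi\circ q$ to $\psi\circ q$. By \eqref{eq:pointwise}, we may view it as an element $h_k\in U_k(C([0,1],B))$. Let $D_N$ be the $C^*$-algebra of bounded sequences $(a,g_N,g_{N+1},\dots)$, where $a\in A$ and each $g_k\in C([0,1],B)$ is a path from $\phi(a)$ to $\psi(a)$. Deleting $g_N$ is a surjection $D_N\to D_{N+1}$. The image of such a sequence in $D=\varinjlim D_N$ has norm $\max\{\|a\|,\limsup_k\|g_k\|\}$. Hence Lemma~\ref{lem:ray}(1) applies to the map $R\to D$ induced by
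\[
r\mapsto(q(r),h_1(r),h_2(r),\dots),
\]
and gives a $^*$-homomorphism $\sigma\colon A\to D$. Its composition with the first coordinate map $D\to A$ is $\id_A$. Lift $\sigma\circ\alpha$ to some $D_N$. The first coordinate of the lift is $\alpha$, so the second is a homotopy from $\phi\circ\alpha$ to $\psi\circ\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Theorem~\ref{thm:limits} says that the limit of an inductive sequence of separable $C^*$-algebras is also its colimit in $\AMH$. Homotopic $^*$-homomorphisms agree in $\AMH$, so taking colimits defines a functor $\sh\to\AMH$. It is essentially surjective by Theorem~\ref{thm:classical}(1). For shape systems $(A_n)$ and $(B_m)$ with limits $A$ and $B$, its action on morphisms is the inverse limit over $n$ of
\begin{equation}\label{eq:towers}
\varinjlim_m\,[A_n,B_m]\longrightarrow[A_n,B]\longrightarrow[[A_n,B]]_\Hd.
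\end{equation}
By Theorem~\ref{thm:classical} and Lemma~\ref{lem:semiproj}, each arrow in \eqref{eq:towers} is a map of inverse sequences $X_n\to Y_n$ with the following two properties:
\begin{enumerate}
\item[(a)] the image of $Y_{n+1}$ in $Y_n$ is contained in the image of $X_n$;
\item[(b)] elements of $X_{n+1}$ with equal images in $Y_{n+1}$ have equal images in $X_n$.
\end{enumerate}
Any such map is bijective on inverse limits. Injectivity follows from (b). Given $(y_n)\in\varprojlim Y_n$, use (a) to lift each $y_{n+1}$ to $X_{n+1}$, and let $x_n\in X_n$ be the image of this lift. Then $x_n$ lifts $y_n$, and $(x_n)\in\varprojlim X_n$ by (b). Hence the functor is fully faithful.
\end{proof}

\subsection{Continuity of $EL$ and $KL$}

It remains to specialize Theorem~\ref{thm:limits}, which we do as in \cite[Section~4.2]{CS24}.

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
The evaluation maps $E(A,C(\Nd,B))\to E(A,B)$ are additive, so Theorem~\ref{thm:main} shows that subtraction in $E(A,B)$ is continuous. In a topological abelian group, two points have the same neighborhoods exactly when their difference lies in $\overline{\{0\}}$. Therefore
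\[
EL(A,B)=[[SA\otimes\mathcal K,SB\otimes\mathcal K]]_\Hd.
\]
Since $SA\otimes\mathcal K=\varinjlim SA_n\otimes\mathcal K$, the first assertion follows from Theorem~\ref{thm:limits}.

If $C$ is separable and nuclear, the natural map $KK(C,D)\to E(C,D)$ is an isomorphism for every separable $D$ \cite[Theorem~25.6.3]{Bla98}. It is then a homeomorphism, because the topology on $KK(C,D)$ is also first countable and satisfies Pimsner's condition \cite[Theorem~3.5]{Dad05}. So $KL(C,B)\cong EL(C,B)$ naturally. An inductive limit of nuclear $C^*$-algebras is nuclear, and the second assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla85}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{Bla98}
B.~Blackadar, \emph{$K$-theory for operator algebras}, second ed., MSRI Publications, vol.~5, Cambridge University Press, 1998.

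\bibitem{Bor68}
K.~Borsuk, \emph{Concerning homotopy properties of compacta}, Fund. Math. \textbf{62} (1968), 223--254.

\bibitem{Bun26}
U.~Bunke, \emph{Group completion of representation spaces and $E$-theory}, arXiv:2611.41291.

\bibitem{BD24}
U.~Bunke and B.~D\"unzinger, \emph{$E$-theory is compactly assembled}, arXiv:2402.18228.

\bibitem{Car26}
J.~R. Carri\'on, \emph{A Milnor exact sequence for $E$-theory}, arXiv:2608.06496.

\bibitem{CS24}
J.~R. Carri\'on and C.~Schafhauser, \emph{A topology on $E$-theory}, J. Lond. Math. Soc. (2) \textbf{109} (2024), e12917; with corrigendum, arXiv:2306.13757.

\bibitem{CH90}
A.~Connes and N.~Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

\bibitem{Dad94}
M.~Dadarlat, \emph{Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. \textbf{73} (1994), 687--711.

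\bibitem{Dad05}
M.~Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005), 394--418.

\bibitem{EK86}
E.~G. Effros and J.~Kaminker, \emph{Homotopy continuity and shape theory for $C^*$-algebras}, Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser., vol.~123, Longman, 1986, 152--180.

\bibitem{Qui73}
J.~B. Quigley, \emph{An exact sequence from the $n$th to the $(n-1)$-st fundamental group}, Fund. Math. \textbf{77} (1973), 195--210.

\bibitem{Thi19}
H.~Thiel, \emph{Inductive limits of projective $C^*$-algebras}, J. Noncommut. Geom. \textbf{13} (2019), 1435--1462.

\bibitem{Wil26}
R.~Willett, \emph{An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps}, arXiv:2610.24252.

\bibitem{WY26}
R.~Willett and G.~Yu, \emph{Controlled $KK$-theory and a Milnor exact sequence}, Doc. Math. \textbf{31} (2026), 503--581.

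\end{thebibliography}

\end{document}
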